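# Optical and acoustic phason modes in a spin-density wave with long-range Coulomb interaction and arbitrary pinning

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the low-lying poles of the inverse dielectric function of a quasi-one-dimensional spin-density wave (SDW) in collisionless mean field theory, for any strength of a uniform pinning force. At any wave vector and temperature there are at most two undamped modes below the pair-breaking threshold, and we give their exact number. Both are present at finite pinning, nonzero temperature and small oblique wave vector. The subgap plasmons known for zero and infinite pinning lie on different branches. At low temperature and near the transverse direction, removing the pinning turns the lower branch into a weakly damped acoustic mode, contrary to the earlier conclusion that no such pole exists. We calculate its velocity, Landau damping and optical weight.

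## I. Introduction

The long-range Coulomb interaction raises the phason of a density wave to a finite frequency unless normal carriers screen it [1]. In a charge-density wave (CDW) the phason is slow, and thermal quasiparticles can restore an acoustic branch [2,3]. Later work included anisotropy and collisions [4,5], and the subject has been revisited in theory [6] and experiment [7].

The phason of an SDW is as fast as the electrons. At $T=0$ Kurihara [8] found a linear branch only if itinerant carriers remain. Takada and co-workers [9] found that a fully gapped SDW has an acoustic mode only near $T_c$, analogous to the Carlson–Goldman mode. The effective action of Ref. [10] is restricted to $T=0$ and omits the long-range interaction.

The closest work is that of Virosztek and Maki [11], who analyzed the collisionless dielectric function $\varepsilon(\mathbf q,\omega)$ for zero and infinite pinning. For oblique $\mathbf q\to0$ they obtained one optical mode below the gap $2\Delta$ in each case. They concluded that $\varepsilon^{-1}$ has no acoustic pole, and they left finite pinning open.

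Here we treat their model for all pinning strengths and count its undamped subgap modes exactly at all $\mathbf q$ and $T<T_c$. We find a second branch, which is absent from the $q\to0$ loss function at either extreme of pinning. We also show that their conclusion about acoustic modes is incorrect: their own unpinned dielectric function has an acoustic pole, with exponentially small damping at low temperature.

Section II gives a spectral representation of $\varepsilon$, which is used in Sec. III to count the modes. Sections IV and V treat the longitudinal limit and arbitrary directions. The acoustic mode is derived in Sec. VI, and Sec. VII contains concluding remarks.

## II. Dielectric constant

We consider a perfectly nested SDW in the notation of Ref. [11]. Thus $\zeta=\zeta_\parallel+\sqrt2\,\zeta_\perp\sin\varphi$, with $\zeta_\parallel=v_\parallel q_\parallel\ge0$ and $\zeta_\perp=v_\perp q_\perp\ge0$, and $\langle\dots\rangle$ is the average over $\varphi$. With $\kappa^2=4\pi e^2N_0$ and $z=\omega^2-\zeta^2$,

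$$
\varepsilon=1+\frac{\kappa^2}{q^2}\Big[A+\frac{B^2}{C+P}\Big],\qquad
A=\Big\langle \zeta^2\,\frac{f-1}{z}\Big\rangle,\quad B=\langle\zeta f\rangle,\quad C=-\langle zf\rangle .
\tag{1}
$$

For $P=0$ this is Eqs. (3) and (4) of Ref. [11], and $P=\infty$ is the pinned case of that paper. The constant $P\ge0$ is the usual harmonic restoring force on the phase [12]. It describes commensurability pinning, or impurity pinning in the approximation of a single pinning frequency.

We write $\Omega_{\parallel,\perp}=\kappa\zeta_{\parallel,\perp}/q$ and $\Omega^2=\Omega_\parallel^2+\Omega_\perp^2$. The plasma frequency along the chains is $\omega_p=\kappa v_\parallel>2\Delta$. The optical weight $W$ of a mode is its share of the sum rule $\int_0^\infty\omega\,{\rm Im}(-\varepsilon^{-1})\,d\omega=\pi\Omega^2/2$, so that $W^{-1}=\Omega^2\,\partial\varepsilon/\partial\omega^2$.

The generalized condensate density $f$ [3] is the continuation to real frequency of

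$$
f(\zeta,i\omega_m)=2\Delta^2T\sum_n\int\frac{d\xi}{(\omega_n^2+E_-^2)\,[(\omega_n+\omega_m)^2+E_+^2]},
\tag{2}
$$

where $\xi_\pm=\xi\pm\zeta/2$ and $E_\pm^2=\xi_\pm^2+\Delta^2$. Let $t(E)=\tanh(E/2T)$, $t_\pm=t(E_\pm)$, $S=E_++E_-$ and $D=E_+-E_-$. The frequency sum gives

$$
f=\frac{\Delta^2}{2}\int\frac{d\xi}{E_+E_-}\left[\frac{(t_++t_-)S}{S^2-\omega^2}-\frac{(t_+-t_-)D}{D^2-\omega^2}\right].
\tag{3}
$$

The identities $SD=2\xi\zeta$ and $(S^2-\zeta^2)(\zeta^2-D^2)=4\Delta^2\zeta^2$ show that

$$
f(\zeta,\zeta)=\frac1{2\zeta}\int d\xi\left[\frac{t_+\xi_+}{E_+}-\frac{t_-\xi_-}{E_-}\right]=1 .
\tag{4}
$$

Now put $\xi_\pm=\Delta\sinh(\alpha\pm\beta)$. Then $S^2=\zeta^2+4\Delta^2\cosh^2\alpha$, $D=\zeta\tanh\alpha$ and $d\xi/E_+E_-=2\,d\alpha/S$. Equation (3) becomes

$$
f=\int dm\,\frac{x-\zeta^2}{x-\omega^2}=1+zg,\qquad g(\zeta,\omega)=\int\frac{dm}{x-\omega^2}.
\tag{5}
$$

The measure $m$ has a pair-breaking part and a scattering part, each with $\alpha>0$:

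$$
x=S^2,\qquad dm=\frac{t_++t_-}{2\cosh^2\alpha}\,d\alpha ,
\tag{6}
$$

$$
x=\zeta^2\tanh^2\alpha,\qquad dm=\frac{2\Delta^2(t_+-t_-)}{\zeta S}\sinh\alpha\cosh\alpha\,d\alpha .
\tag{7}
$$

Both parts are nonnegative, and by Eq. (4) their total mass is one. For $\zeta\to0$ the mass of (6) is the dynamic condensate density $f_d$, and that of (7) is $\nu=1-f_d$.

The potential and the phase are coupled by the matrix

$$
K(\omega)=\begin{pmatrix}q^2/\kappa^2+A&B\\ B&-C-P\end{pmatrix},\qquad (K^{-1})_{11}=\frac{\kappa^2}{q^2\varepsilon}.
\tag{8}
$$

We define the collective modes as the zeros of $\det K$. A mode is a pole of $\varepsilon^{-1}$ unless $B$ and $C+P$ both vanish there, as they do for the strictly transverse phason. Equation (5) gives

$$
K(\omega)-K(\omega')=(\omega^2-\omega'^2)\left\langle\int dm\,\frac{\mathbf u\,\mathbf u^{T}}{(x-\omega^2)(x-\omega'^2)}\right\rangle,\qquad
\mathbf u=\begin{pmatrix}\zeta\\ x-\zeta^2\end{pmatrix}.
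\tag{9}
$$

The two components of $\mathbf u$ are linearly independent functions of $(\varphi,\alpha)$. Hence **both eigenvalues of $K$ increase strictly with $\omega^2$ outside the continua**. Since $K$ decreases with $P$, no mode is lowered by pinning.

Equation (9) also makes ${\rm Im}\,K$ definite for nonreal $\omega^2$. For $\omega^2\le0$ we have $K_{11}>0$ and $K_{22}(\omega)\le K_{22}(0)<0$, because $f(\zeta,0)>0$ by Eq. (2). Thus $\det K$ has no zeros on the physical sheet away from real frequencies.

## III. Number of undamped modes

Let $\zeta_m=\max(0,\zeta_\parallel-\sqrt2\zeta_\perp)$ be the smallest value of $|\zeta|$. The interval between the two continua is $\omega_L<\omega<\omega_U$, where

$$
\omega_U^2=4\Delta^2+\zeta_m^2,\qquad
\omega_L=\begin{cases}\zeta_\parallel+\sqrt2\zeta_\perp,&T>0,\\ 0,&T=0.\end{cases}
\tag{10}
$$

We assume that it is not empty. Each eigenvalue of $K$ crosses zero at most once in this interval, so it contains at most two modes. Their number $N$ follows from the signs of the eigenvalues at the two ends.

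At the lower end $K$ is finite. Indeed, for $T>0$ the denominator on the scattering part obeys $\omega_L^2-x\ge\omega_L^2/\cosh^2\alpha$, while the density (7) decays faster than any exponential in $\alpha$. Let $n_L$ be the number of nonnegative eigenvalues of $K(\omega_L)$, and let $a_L=K_{11}(\omega_L)$. For $a_L\neq0$, completing the square gives

$$
n_L=\Theta[a_L>0]+\Theta[P\le P_L],\qquad P_L=-C(\omega_L)-\frac{B(\omega_L)^2}{a_L}.
\tag{11}
$$

Here $\Theta$ is one if the condition holds and zero otherwise.

At the upper end $K$ diverges. Using $f=1+zg$, we write its quadratic form as

$$
Q(V,X)=\frac{q^2}{\kappa^2}V^2+\big\langle g\,(\zeta V+zX)^2\big\rangle+2\zeta_\parallel VX+(\omega^2-\zeta_\parallel^2-\zeta_\perp^2-P)X^2 .
\tag{12}
$$

Put $\delta^2=4\Delta^2-z$, so that $x-\omega^2=\delta^2+4\Delta^2\sinh^2\alpha$ in Eq. (6). The region of small $\alpha$ gives

$$
g=\frac{\pi\,t\big(\sqrt{\Delta^2+\zeta^2/4}\big)}{4\Delta\,\delta}+\text{bounded terms}.
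\tag{13}
$$

At $\omega_U$ we have $\delta^2=\zeta^2-\zeta_m^2$. Thus $\delta$ vanishes at least linearly in $\varphi$ at the point where $\zeta=\zeta_m$, and $\langle1/\delta\rangle$ diverges. It follows that $Q\to+\infty$ as $\omega\to\omega_U$, unless $\zeta_mV+4\Delta^2X=0$.

On this exceptional line take $V=1$. Then $\zeta+zX=\zeta-\zeta_m+\zeta_m\delta^2/4\Delta^2$. Since $\delta\ge|\zeta-\zeta_m|$, the integrand in Eq. (12) stays bounded, and $Q$ tends to

$$
\begin{aligned}
Q_U={}&\frac{q^2}{\kappa^2}+\Big\langle g(\zeta,\omega_U)\,(\zeta-\zeta_m)^2\Big[1+\frac{\zeta_m(\zeta+\zeta_m)}{4\Delta^2}\Big]^2\Big\rangle\\
&-\frac{\zeta_\parallel\zeta_m}{2\Delta^2}+\frac{\zeta_m^2\,(\omega_U^2-\zeta_\parallel^2-\zeta_\perp^2-P)}{16\Delta^4}.
\end{aligned}
\tag{14}
$$

The average is zero when $\zeta_\perp=0$.

One eigenvalue is always positive near $\omega_U$, because $K_{22}\to+\infty$. If $Q_U\le0$, monotonicity makes $Q$ negative on the exceptional line throughout the interval, so the other eigenvalue stays negative. If $Q_U>0$, consider the set of unit vectors on which $Q\le0$. These sets are compact, shrink as $\omega$ increases, and have empty intersection. One of them is therefore empty, and $K$ is positive definite near $\omega_U$. We conclude that

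$$
\boxed{N=1+\Theta[Q_U>0]-n_L}
\tag{15}
$$

for every $\mathbf q\ne0$, $T<T_c$ and finite $P$, with modes counted by multiplicity.

Two consequences hold at all wave vectors.

* At $T=0$ we have $n_L=1$ and $g>0$. If $\zeta_\parallel\le\sqrt2\zeta_\perp$, then $\zeta_m=0$ and $Q_U>0$, so there is exactly one mode for every $q$ and $P$.
* At $T>0$, Eq. (5) gives $f>0$ at $\omega_L$. For $P=0$ this implies $K_{22}(\omega_L)=\langle zf\rangle\ge0$ and $n_L\ge1$.

A second undamped mode therefore requires both pinning and thermal carriers.

## IV. Longitudinal limit

For $\zeta_\perp=0$, Eqs. (1) and (5) reduce to

$$
\varepsilon=1+\omega_p^2\,\frac{f+Pg}{P-zf}.
\tag{16}
$$

At $P=0$ this is the normal state result $1-\omega_p^2/z$. For any $P$, Eq. (14) gives

$$
Q_U=\zeta^2\left[\frac1{\omega_p^2}-\frac{4\Delta^2+P}{16\Delta^4}\right]<0,
\tag{17}
$$

so $N=1-n_L$. There is no subgap mode at $T=0$.

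For $T>0$ the lower end is $\omega_L=\zeta$. There $f=1$, $B=\zeta$, $C=0$ and $a_L=\zeta^2[\omega_p^{-2}+g(\zeta,\zeta)]$. A subgap mode exists if and only if $K(\omega_L)$ is negative definite, that is,

$$
1+P\,[\omega_p^{-2}+g(\zeta,\zeta)]<0 .
\tag{18}
$$

For small $\zeta$, Eq. (7) gives

$$
g(\zeta,\zeta)=-\frac{\mu}{\zeta^2}+O(1),\qquad \mu=\Delta\int_0^\infty d\alpha\;t'(\Delta\cosh\alpha)\sinh^2\alpha\cosh\alpha .
\tag{19}
$$

Thus arbitrarily weak pinning produces an undamped mode. For small $P$ this mode enters the scattering continuum at $\zeta^2\simeq\mu P$.

The high frequency plasmon also follows from Eq. (16), whose zeros obey $z-\omega_p^2=P\omega_p^2f/(zf-P)$. For $q\to0$ and $\omega\simeq\omega_p\gg\Delta$ we use $\omega^2f\simeq-4\Delta^2L$, with $L=\ln(\omega_p/\Delta)-i\pi/2$ [11]. This gives

$$
\omega^2\simeq\omega_p^2+\left[\frac1P+\frac1{4\Delta^2L}\right]^{-1},
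\tag{20}
$$

which connects the undamped unpinned plasmon to the broadened pinned one.

## V. Optical modes for arbitrary direction

Let $0<T<T_c$, and let the direction be oblique, $0<r<\infty$, where $r=\zeta_\parallel/\zeta_\perp$. For $q\to0$ at fixed $\omega$, define

$$
\varepsilon_{\rm pin}=1+\Omega^2g,\qquad \varepsilon_{\rm free}=\varepsilon_{\rm pin}-\frac{\Omega_\parallel^2f}{\omega^2}=1-\frac{\Omega_\parallel^2}{\omega^2}+\Omega_\perp^2g ,
\tag{21}
$$

with $f$ and $g$ taken at $\zeta=0$. These are the dielectric functions for $P=\infty$ and $P=0$.

The function $g$ increases from $-\infty$ to $+\infty$ on $(0,2\Delta)$, and $f>0$ there. Each function in Eq. (21) therefore has one zero, and the zeros satisfy $\omega_{\rm pin}<\omega_{\rm free}$. They are the two subgap plasmons of Ref. [11].

For general $P$, Eq. (1) can be written as

$$
\varepsilon=\varepsilon_{\rm pin}\,\frac{P-\mathcal P(\omega)}{P-\omega^2f},\qquad \mathcal P(\omega)=\omega^2f\,\frac{\varepsilon_{\rm free}}{\varepsilon_{\rm pin}} .
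\tag{22}
$$

The modes solve $\mathcal P(\omega)=P$. The function $\mathcal P$ goes from $0$ to $+\infty$ on $(0,\omega_{\rm pin})$ and is negative on $(\omega_{\rm pin},\omega_{\rm free})$. It goes from $0$ to $+\infty$ again on $(\omega_{\rm free},2\Delta)$.

Equation (9) remains valid at $q\to0$ once the first row and column of $K$ are divided by $q$, so there are at most two solutions. Hence **for every $0<P<\infty$ there are exactly two subgap optical modes**:

$$
0<\omega_1<\omega_{\rm pin}<\omega_{\rm free}<\omega_2<2\Delta .
\tag{23}
$$

Each sweeps its whole interval monotonically as $P$ increases from zero to infinity. The pinned plasmon is the end point of the lower branch, and the unpinned plasmon is the starting point of the upper branch. Neither turns into the other, and no pinning strength puts a mode between them.

At a root of Eq. (22) we have $P-\omega^2f=-\Omega_\parallel^2f^2/\varepsilon_{\rm pin}$. The optical weights are therefore

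$$
W_j=\frac{\Omega_\parallel^2f^2}{\Omega^2\,\varepsilon_{\rm pin}^2\;d\mathcal P/d\omega^2}\bigg|_{\omega_j}>0 .
\tag{24}
$$

For weak pinning we use $f\to f_d$ and $g\to-\nu/\omega^2$ to obtain

$$
\omega_1^2\simeq P\,\frac{\nu(1+r^2)}{f_d(\nu+r^2)},\qquad W_1\simeq\frac{\omega_1^4}{\Omega^4}\,\frac{f_d\,r^2}{\nu(\nu+r^2)} .
\tag{25}
$$

For strong pinning Eq. (13) gives

$$
\sqrt{4\Delta^2-\omega_2^2}\simeq\frac{4\pi\Delta^3\,t(\Delta)}{P(1+r^2)},\qquad W_2\propto P^{-3}.
\tag{26}
$$

One mode loses its weight in each extreme, which explains why only one was found there.

Pinning matters even close to the transverse direction. The mode condition is $\varepsilon_{\rm pin}(\omega^2f-P)=\Omega_\parallel^2f^2$, and its two factors vanish together at $P=\omega_{\rm pin}^2f(\omega_{\rm pin})$. For this $P$ and small $r$, the plasmon splits into two lines of equal weight to leading order, with a separation linear in $r$.

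At finite $q$ the upper branch can end. Let $\eta=\sqrt2\zeta_\perp/\zeta_\parallel\ll1$ and $\zeta_\parallel\ll\Delta$, so that $\zeta-\zeta_m=\eta\zeta_\parallel(1+\sin\varphi)$. We insert Eq. (13) in Eq. (14) and use $\langle(1+\sin\varphi)^{3/2}\rangle=8\sqrt2/3\pi$. To leading order,

$$
Q_U\simeq\frac{2t(\Delta)}{3\Delta}\,\eta^{3/2}\zeta_\parallel-\frac{\zeta_\parallel^2}{4\Delta^2}\left[1+\frac P{4\Delta^2}-\frac{4\Delta^2}{\Omega_\parallel^2}\right].
\tag{27}
$$

By Eq. (15), and for $\Omega_\parallel>2\Delta$, the upper mode merges with the pair-breaking continuum at

$$
v_\parallel q_\parallel\simeq\frac83\,\frac{\Delta\tanh(\Delta/2T)\;\eta^{3/2}}{1+P/4\Delta^2-4\Delta^2/\Omega_\parallel^2}.
\tag{28}
$$

This applies also at $P=0$. Near the chain direction the unpinned subgap plasmon thus exists only in a range of $q$ that shrinks as the $3/2$ power of the tilt angle.

## VI. Acoustic mode

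Equation (25) shows that the lower mode softens as $P\to0$. To follow it we must keep $\omega/q$ finite. Put $\tau=T/\Delta$, so that $\nu=\sqrt{2\pi\tau}\,e^{-1/\tau}[1+O(\tau)]$, and define

$$
\omega_*^2=\frac{\nu\,\Omega_\perp^2}{1+\Omega_\perp^2/6\Delta^2},\qquad
\rho=\frac{r^2}{\nu},\qquad \ell=\frac{\zeta_\perp^2}{\omega_*^2},\qquad p=\frac P{\zeta_\perp^2}.
\tag{29}
$$

We consider small $\tau$ with $\rho>0$ and $p\ge0$ fixed and $\ell$ bounded. Then $r$ and $\zeta_\perp/T$ are exponentially small. We use the variables $s=\omega/\zeta_\perp$, $c=\zeta/\zeta_\perp=r+\sqrt2\sin\varphi$ and $w=\tanh\alpha$.

Up to exponentially small relative errors, the pair-breaking part of $g$ is $(4\Delta^2)^{-1}\int_0^\infty\cosh^{-4}\alpha\,d\alpha=1/6\Delta^2$. The scattering part is $-G/\zeta_\perp^2$, where

$$
G=\int_0^\infty\frac{b(\alpha,c)\,d\alpha}{s^2-c^2w^2},\qquad
b=\Delta\,t'(\Delta\cosh\alpha)\,w^2\cosh\alpha\,[1+O(\zeta_\perp/T)] .
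\tag{30}
$$

Here $b$ is the density in Eq. (7). It is analytic in $\alpha$ and $c$. Since $E_\pm=\Delta\cosh\alpha+O(\zeta_\perp)$, the estimate in Eq. (30) holds also for bounded complex $c$ and for $\alpha$ near the positive axis.

Fix $s_0>0$ with $s_0\ne\sqrt2$. We first show that $\langle c^kG\rangle$ continues analytically from ${\rm Im}\,s>0$ to a disc around $s_0$, independent of $\tau$, in which

$$
\langle c^kG\rangle=\nu\left[\frac{\langle c^k\rangle}{s^2}+3\tau\frac{\langle c^{k+2}\rangle}{s^4}+O(\tau^2)\right],\qquad k=0,\dots,4 .
\tag{31}
$$

Split the integral at a fixed $\alpha_1>0$ with $\tanh\alpha_1<s_0/2$. For $\alpha<\alpha_1$ the denominator does not vanish in the disc, and we expand in $w^2$. The weight $b$ is concentrated at $\alpha\sim\sqrt\tau$, where it behaves as $\alpha^2e^{-\alpha^2/2\tau}$. Its moments of $1$, $w^2$ and $w^4$ are $\nu$, $\nu[3\tau+O(\tau^2)]$ and $\nu\,O(\tau^2)$, up to exponentially small relative errors. This gives the terms shown in Eq. (31).

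For $\alpha>\alpha_1$ we move the path to $\alpha_1\to\alpha_1-i\theta\to\infty-i\theta$, with $\theta>0$ so small that $\cosh\alpha_1\cos\theta>1$. No singularity is crossed when ${\rm Im}\,s>0$, because $u=s/w$ stays in the upper half plane. We then use

$$
\frac1{s^2-c^2w^2}=\frac1{2sw}\sum_\pm\frac1{u\mp c},\qquad
\Big\langle\frac{H(c)}{u\mp c}\Big\rangle=\frac{H(\pm u)}{\sqrt{(u\mp r)^2-2}}+\Big\langle\frac{H(c)-H(\pm u)}{u\mp c}\Big\rangle,
\tag{32}
$$

with $H=c^kb$. The last average is analytic in $u$, so the only nearby singularities are the branch points $u=\sqrt2\pm r$.

On the new path $w$ is nonreal, except at the end points $\tanh\alpha_1$ and $1$. Neither of these equals $s_0/\sqrt2$. For $s$ in a small disc, $u$ is therefore bounded and stays away from the branch points, and the integrand continues analytically to the whole disc. On this path ${\rm Re}\cosh\alpha\ge\cosh\alpha_1\cos\theta>1$, so its contribution is exponentially small compared with $\nu$. This proves Eq. (31).

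From $f=1+zg$ we now have $B/\zeta_\perp=r+O(\nu)$ and $(C+P)/\zeta_\perp^2=1+p-s^2+O(\nu)$. Also $q^2/\kappa^2+\zeta_\perp^2/6\Delta^2=\nu\ell$, while $\langle c^2\rangle=1+O(\nu)$ and $\langle c^4\rangle=3/2+O(\nu)$. Away from $s^2=1+p$, Eq. (1) therefore gives

$$
\Phi(s)\equiv\frac{q^2\varepsilon}{\kappa^2\nu}=\ell-\frac1{s^2}+\frac\rho{1+p-s^2}-\frac{9\tau}{2s^4}+O(\tau^2).
\tag{33}
$$

At $\tau=0$ this function has the simple zeros

$$
2\omega_\pm^2=\omega_\phi^2+(1+\rho)\omega_*^2\pm\sqrt{[\omega_\phi^2+(1+\rho)\omega_*^2]^2-4\omega_\phi^2\omega_*^2},\qquad \omega_\phi^2=\zeta_\perp^2+P .
\tag{34}
$$

Let $s_0=\omega_\pm/\zeta_\perp$ be either root, assumed finite and different from $\sqrt2$. The derivative of the limiting function with respect to $s^2$ is $1/hs_0^4$, where

$$
h=\left[1+\frac{\rho\,s_0^4}{(1+p-s_0^2)^2}\right]^{-1}.
\tag{35}
$$

By Rouché's theorem, for small $\tau$ the exact $\varepsilon$ has exactly one zero $\omega=s_1\zeta_\perp-i\Gamma$ in a small disc around $s_0$. Its position and weight are

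$$
s_1^2=s_0^2+\tfrac92h\tau+O(\tau^2),\qquad W=\frac{h\,(s_0\zeta_\perp)^4}{\nu\,\Omega^4}\,[1+O(\tau)] .
\tag{36}
$$

If $s_0>\sqrt2$, the zero is real and is one of the modes counted in Sec. III. If $s_0<\sqrt2$, it lies under the scattering continuum, and it remains to find $\Gamma$.

Set $X=B/(C+P)$. Then $K(1,X)^T=(q^2\varepsilon/\kappa^2,0)^T$, and Eq. (9) gives, for real $\omega>0$,

$$
\frac{q^2}{\kappa^2}\,{\rm Im}\,\varepsilon=\pi\left\langle\int dm\,\big|\zeta+(x-\zeta^2)X\big|^2\,\delta(x-\omega^2)\right\rangle .
\tag{37}
$$

In the present regime $(x-\zeta^2)X=\zeta\,O(\sqrt\nu)$, which is negligible. The delta function fixes $w=w_c=s/|c|$. With $\gamma_c=(1-w_c^2)^{-1/2}$ we obtain, up to exponentially small relative errors,

$$
\nu\,{\rm Im}\,\Phi=\frac\pi\tau\Big\langle\Theta[\,|c|>s\,]\;w_c\,\gamma_c^3\,e^{-\gamma_c/\tau}\Big\rangle .
\tag{38}
$$

The average is dominated by the neighborhoods of $\varphi=\pm\pi/2$. There $\gamma_c\simeq\gamma+\gamma^3s^2(\varphi\mp\pi/2)^2/4$, with $\gamma=(1-s^2/2)^{-1/2}$. Laplace's method gives

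$$
{\rm Im}\,\Phi=\tau^{-1}\gamma^{3/2}e^{-(\gamma-1)/\tau}\,[1+O(\tau)] .
\tag{39}
$$

This is exponentially small, whereas $\Phi'=2/hs_0^3+O(\tau)$ and $\Phi''$ is bounded by Cauchy's estimates. Expanding about the real zero of ${\rm Re}\,\Phi$, we find

$$
\frac\Gamma{s_1\zeta_\perp}=\frac{h\,s_0^2}{2\tau}\,\gamma^{3/2}e^{-(\gamma-1)/\tau}\,[1+O(\tau)],\qquad \gamma=(1-s_1^2/2)^{-1/2}.
\tag{40}
$$

The shift in Eq. (36) must be retained in $\gamma$, since it changes the exponent by a term of order one.

Finally let $P=0$. The lower root then has $s_0<1$, and all the estimates for it are uniform as $\ell\to0$. We may therefore take $q\to0$ at fixed small $T>0$, which gives $s_0^2=1/(1+\rho)$ and $h=\rho/(1+\rho)$. **The inverse dielectric function of the unpinned SDW has an acoustic pole**, with

$$
\boxed{\;\omega=\frac{v_\perp q_\perp}{\sqrt{1+\rho}}\,[1+O(\tau)],\qquad
\frac\Gamma\omega=\frac{\Delta}{2T}\,\frac{\rho\,\gamma^{3/2}}{(1+\rho)^2}\,e^{-(\gamma-1)\Delta/T}\,[1+O(\tau)]\;}
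\tag{41}
$$

Here $\rho=(v_\parallel q_\parallel/v_\perp q_\perp)^2/(1-f_d)$, and $\gamma=(1-s_1^2/2)^{-1/2}$ with $s_1^2=(1+9\rho\tau/2)/(1+\rho)$. Since $\gamma>1$, the mode becomes arbitrarily sharp as $T\to0$ at any fixed $\rho$. Its velocity can take any value between zero and $v_\perp$.

By Eq. (36) the weight of this mode is proportional to $q^4$, so it is lost if $q\to0$ is taken at fixed $\omega$. At $\zeta_\perp\sim\omega_*$ its weight is of the same order as that of the subgap plasmon $\omega_+$. For $\rho\to0$ the weight vanishes, and we recover the decoupled transverse phason of Ref. [11].

## VII. Concluding remarks

We have obtained the undamped subgap spectrum of the SDW for arbitrary pinning, wave vector and temperature. It contains at most two modes, and Eq. (15) gives their exact number. At long wavelengths the lower branch connects the pinned plasmon to zero frequency. The upper branch connects the unpinned plasmon to the gap edge.

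The acoustic mode is an oscillation in which the charges of the condensate and of the quasiparticles cancel, as in the two-component plasma of Pines [13]. It does not require the quasiparticles to be faster than the phason. Near the transverse direction the Coulomb coupling of the condensate is weak enough for a dilute quasiparticle gas to balance it, and almost all of that gas is too slow to cause Landau damping. The mode thus differs from the statically screened CDW phason [2,3] and from the SDW mode reported near $T_c$ [9].

These results assume mean field theory, perfect nesting and no collisions. A uniform $P$ does not describe the broadening caused by random impurities. The acoustic pole has been established for low temperatures and for tilts from the transverse direction of order $(v_\perp/v_\parallel)\sqrt{1-f_d}$, which is a narrow range. The splitting of the nearly transverse plasmon by finite pinning may therefore be the easier effect to observe in energy loss spectra.
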